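\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{{\operatorname{HS}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[The Plancherel formula for Howe duality]{A short proof of the Plancherel formula for Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakellaridis decomposed the oscillator representation of a dual pair against the Plancherel measure of the smaller group. The hermitian forms of this decomposition are integrals of matrix coefficients, and they are the Euler factors of the global theta pairing.

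We prove this decomposition without the doubling method, the Harish-Chandra Schwartz space or Harish-Chandra's Plancherel theorem. Both the positivity of the forms and the inversion formula follow, by passing to a limit, from one identity for compactly supported functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of the Plancherel formula for Howe duality, due to Sakellaridis \cite[\S 3]{Sak}. Let $\omega$ be the oscillator representation of a symplectic-orthogonal or unitary dual pair $G_1\times G_2$ over a local field, with $G_2$ the smaller group. The formula reads
\begin{equation}\label{intro}
\omega\simeq\int_{\widehat{G_2}}\theta(\pi)\hat\otimes\pi\,\,d\mu(\pi),
\end{equation}
where $\mu$ is the Plancherel measure of $G_2$, $\theta(\pi)$ is the theta lift, and some fibers may be zero. The inner product of the fiber at $\pi$ pulls back to an explicit form $J_\pi$ on smooth vectors, obtained by integrating matrix coefficients of $\omega$ against those of $\pi$. Over a number field, the Rallis inner product formula then says that the forms $J_\pi$ are the local factors of the theta pairing.

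These integrals were introduced by Li \cite{Li}, and their positivity was studied by He \cite{He}. The proof of \eqref{intro} in \cite{Sak} has three steps. The doubling method shows that the coefficients of $\omega$ are Harish-Chandra Schwartz functions. Harish-Chandra's inversion formula is applied to them. Finally, positivity is proved with a ring of spectral multipliers, using the full Plancherel theorem for the Schwartz space, the temperedness criterion of \cite{CHH}, and generic irreducibility of induced representations. Mesland and \c{S}eng\"un \cite{MS} observed, for $p$-adic pairs of equal rank, that positivity also follows from a theorem of Harris, Li and Sun \cite[Theorem A.5]{HLS}; their $C^*$-algebraic treatment of Li's forms is extended to other pairs in \cite{GMS}. The shortest route to \eqref{intro} that I can assemble from the literature therefore combines Li's estimates, the theorem of \cite{HLS}, and the inversion formula on the Schwartz space, including its extension to metaplectic groups.

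Here positivity and inversion are proved together, and neither is quoted. Let $f(g)=\ip{\omega(g)\Phi,\Phi}$, and let $c_\xi$ be the diagonal coefficient of a vector $\xi\in C_c(G_2)$ in the regular representation. A change of variables gives
\begin{equation}\label{idea}
\int_{G_2} f(g)\overline{c_\xi(g)}\,dg=\|\omega(\bar\xi)\Phi\|^2.
\end{equation}
We take two limits in this identity:
\begin{enumerate}
\item When sums of functions $c_\xi$ tend to a coefficient of a tempered representation $\pi$, we find that the Fourier transform $\hat f(\pi)$ is a positive operator. Its trace is $J_\pi(\Phi,\Phi)$.
\item When $\xi$ tends to the delta measure, Parseval's identity and Fatou's lemma give $\int\tr\hat f(\pi)\,d\mu(\pi)=\|\Phi\|^2$.
\end{enumerate}
Thus positivity comes first, and it implies inversion. Of the measure $\mu$ we use only what holds for every unimodular group of type I, and we need no description of the tempered dual. The other inputs, stated in section \ref{sec:setup}, are two textbook estimates on the positive Weyl chamber, admissibility, and the Howe duality theorem, which defines $\theta(\pi)$.

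The individual devices are classical. The bound on coefficients of $\omega$ is Li's \cite[\S 3]{Li}, and Lemma \ref{schur} is a form of Herz's majorization principle \cite{Herz}. Proving positivity by approximation from the regular representation is an idea found in \cite{HLS} and \cite[\S 6.2]{SV}. The second limit is the familiar argument for functions on $\mathbb R$ with positive Fourier transform; on general groups, the study of square-integrable positive definite functions goes back to Godement \cite{God}. The fibers are identified in the manner of \cite{Li, MS}. The contribution of this note is to show that these suffice, and each is proved below in the form needed.

Section \ref{sec:local} contains the theorem and its proof, in the generality of \cite{Sak} and including positivity for \emph{every} tempered $\pi$. Section \ref{sec:global} records the global consequence. That last deduction quotes the Rallis inner product formula, exactly as \cite{Sak} does, and I claim no simplification of that formula.

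\section{Dual pairs and Howe duality}\label{sec:setup}

\subsection{Groups}

Let $F$ be a local field of characteristic zero. Let $E$ be $F$, a quadratic field extension, or $F\times F$. For a sign $\epsilon$, let $V$ and $W$ be non-degenerate $\epsilon$-hermitian and $(-\epsilon)$-hermitian spaces over $E$, of ranks $m$ and $n$. Put $d(n)=n+\epsilon$ if $E=F$, and $d(n)=n$ otherwise. Our standing assumption is
\[ m\ge d(n). \]

Let $G_1$, $G_2$ be the preimages of the isometry groups of $V$, $W$ in the metaplectic extension of $\operatorname{Sp}(V\otimes_E W)$ by the circle $\CC^1$. They commute with each other. We write $G=G_2$, and fix a Haar measure on $G/\CC^1$, hence one on $G$ by giving $\CC^1$ volume one. A non-trivial additive character of $F$ determines the unitary oscillator representation $\omega$. In a Schr\"odinger model, its space $\omega^\infty$ of smooth vectors for the metaplectic group is the space of Schwartz functions. Statements about continuity on $\omega^\infty$ are vacuous when $F$ is non-Archimedean.

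\subsection{Two standard estimates}

If $E$ is a field, let $D=E$, let $r$ be the Witt index of $W$, and let $A=(D^\times)^r$ act on $W$ by $(t_i,\bar t_i^{-1})$ on the $i$-th hyperbolic plane of a Witt decomposition. If $E=F\times F$, the isometry group is $\operatorname{GL}_n(F)$; let $D=F$, $r=n$, and let $A$ be the diagonal torus. Using the normalized absolute value of $D$, set
\[ N(a)=\prod_{i=1}^r\max(|t_i|,|t_i|^{-1}),\qquad a=(t_1,\dots,t_r)\in A. \]
We identify elements of $A$ with arbitrary lifts to $G$. Choose the usual minimal parabolic $P$, positive chamber $A^+$ and good maximal compact subgroup $K\supset\CC^1$, so that $G=PK=KA^+K$. The modular character of $P$ satisfies
\begin{equation}\label{delta}
\delta(a)=\prod_{i=1}^r|t_i|^{d(n)+1-2i}\le N(a)^{d(n)-1},
\end{equation}
because every exponent has absolute value at most $d(n)-1$.

Put $u(pk)=\delta(p)^{1/2}$ for $p\in P$, $k\in K$, and $\Xi(g)=\int_Ku(kg)\,dk$, where $dk$ has mass one. The integration formula for the Cartan decomposition and Harish-Chandra's bound for $\Xi$ give
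\begin{equation}\label{standard}
\int_Gh(g)\,dg\ll\int_{A^+}h(a)\delta(a)\,da,\qquad
\Xi(a)\ll\delta(a)^{-\frac12}(1+\log N(a))^b,
\end{equation}
for measurable bi-$K$-invariant $h\ge0$, for $a\in A^+$, and for some constant $b$. See \cite[\S 2.4, \S 4.5]{Wallach} and \cite[\S I.1, Lemme II.1.1]{WaPl}. Since $K$ contains $\CC^1$ and meets both components of an orthogonal group, these are statements about connected linear groups.

\subsection{The abstract Plancherel theorem}

The group $G$ is second countable and unimodular. Its irreducible unitary representations are admissible, and it is of type I. For $h\in L^1(G)$, $\xi\in C_c(G)$ and a unitary representation $\pi$, write
\begin{gather*}
\pi(h)=\int_Gh(g)\pi(g)\,dg,\qquad \hat h(\pi)=\int_Gh(g)\pi(g)^{-1}\,dg,\\
c_\xi(g)=\int_G\xi(xg)\overline{\xi(x)}\,dx.
\end{gather*}
Then $\widehat{c_\xi}(\pi)=\pi(\bar\xi)^*\pi(\bar\xi)$. We call $\pi\in\widehat G$ \emph{tempered} if it is weakly contained in $L^2(G)$. This means that each function $\ip{\pi(g)v,v}$ is the locally uniform limit of a sequence of finite sums of functions $c_\xi$. We use two general facts \cite[\S 18.8, \S 8.6]{Dix}:
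\begin{enumerate}
\item[(P1)] The Plancherel measure $\mu$ on $\widehat G$ is concentrated on tempered representations, and $\|h\|_2^2=\int\|\hat h(\pi)\|^2_\HS\,d\mu(\pi)$ for $h\in L^1(G)\cap L^2(G)$.
\item[(P2)] On a direct integral $\int_{\widehat G}\mathcal H_\pi\,d\mu(\pi)$ in which $\mathcal H_\pi$ is a multiple of $\pi$, every bounded operator commuting with $G$ is decomposable.
\end{enumerate}

\subsection{The theta lift}\label{ss:howe}

If $F$ is non-Archimedean, let $\omega^0=\omega^\infty$, and let $\pi^0$ be the space of smooth vectors of $\pi\in\widehat G$. If $F$ is Archimedean, we work with Harish-Chandra modules: $\pi^0$ is the space of $K$-finite vectors, and $\omega^0$ is the dense subspace of $\omega^\infty$ consisting of vectors finite under a maximal compact subgroup of the metaplectic group, chosen to contain $K$ and a maximal compact subgroup of $G_1$.

The quotient of $\omega^0$ by the common kernel of all morphisms $\omega^0\to\pi^0$ has the form $\Theta(\pi)\otimes\pi^0$. The Howe duality theorem says that $\Theta(\pi)$ is admissible of finite length, and that its maximal semisimple quotient $\theta(\pi)$ is irreducible or zero \cite{Howe, Kudla, WaHowe, Minguez, GT}.

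\section{The Plancherel formula for the oscillator representation}\label{sec:local}

\begin{theorem}\label{main}
For tempered $\pi\in\widehat G$ and $\Phi,\Psi\in\omega^\infty$, set
\begin{equation}\label{J}
J_\pi(\Phi,\Psi)=\sum_\varphi\int_G\ip{\omega(g)\Phi,\Psi}\overline{\ip{\pi(g)\varphi,\varphi}}\,dg,
\end{equation}
with $\varphi$ in any orthonormal basis of $\pi$.
\begin{enumerate}
\item The integrals and the sum converge absolutely. The form $J_\pi$ is independent of the basis, continuous, $G_1\times G_2$-invariant, hermitian and positive semi-definite.
\item Let $\alpha_\pi:\omega^\infty\to\mathcal H_\pi$ be the separated completion for $J_\pi$. Then $\mathcal H_\pi$ is zero or isomorphic to $\theta(\pi)\hat\otimes\pi$.
\item The map $\Phi\mapsto(\alpha_\pi\Phi)_\pi$ extends to an isomorphism of unitary representations of $G_1\times G_2$:
\[ \omega\xrightarrow{\ \sim\ }\int_{\widehat G}\mathcal H_\pi\,d\mu(\pi). \]
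In particular, this decomposition is pointwise defined on $\omega^\infty$, and
\begin{equation}\label{planch}
\ip{\Phi,\Psi}=\int_{\widehat G}J_\pi(\Phi,\Psi)\,d\mu(\pi).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The form $J_\pi$ vanishes unless $\pi$ is genuine, that is, unless $\CC^1$ acts by the identity character. In that case the integrals in \eqref{J} descend to $G/\CC^1$, and we recover the statement of \cite{Sak}. There as here, the fiber in \eqref{intro} is zero whenever $J_\pi=0$. Whether $\theta(\pi)\ne0$ forces $J_\pi\ne0$ is a separate question. The answer is yes for non-Archimedean $F$ \cite[Lemma 8.6]{Yamana}; for Archimedean $F$ it is only stated as an expectation in \cite{Sak}, and some cases are treated in \cite[\S 7]{Ichino}.
\end{remark}

\subsection{Decay of matrix coefficients}

For a measurable function $M\ge 0$ on $G$, write $I(M)=\int_GM(g)\Xi(g)\,dg$. Call $M$ \emph{radial} if it is bi-$K$-invariant and $M(g^{-1})=M(g)$.

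\begin{proposition}\label{decay}
There are a continuous norm $\nu$ on $\omega^\infty$ and a radial function $M\in L^2(G)$, with $I(M)<\infty$, such that
\[ |\ip{\omega(g)\Phi,\Psi}|\le\nu(\Phi)\nu(\Psi)M(g). \]
\end{proposition}

\begin{proof}
An $A$-stable polarization of $V\otimes_E W$ realizes $\omega$ on $L^2((D^m)^r\times F^e)$, for some $e\ge 0$, in such a way that
\[ |\omega(a)\Phi(x_1,\dots,x_r,y)|=|t_1\cdots t_r|^{\frac m2}\,|\Phi(t_1x_1,\dots,t_rx_r,y)|. \]
The function $\beta(x)=\max(1,|x|)^{-2}$, on $D$ or on $F$, is integrable and at most $1$. Let $B$ be the product of the functions $\beta$ over all $mr+e$ coordinates, and put
\[ \nu(\Phi)=\sup_{k\in K}\left\|\frac{\omega(k)\Phi}{B}\right\|_\infty,\qquad
M(g)=\sup_{\nu(\Phi),\nu(\Psi)\le1}|\ip{\omega(g)\Phi,\Psi}|. \]
The compact group $K$ acts equicontinuously on Schwartz functions (with finite orbits modulo $\CC^1$ in the non-Archimedean case), so $\nu$ is a continuous $K$-invariant norm. Hence $M$ is radial; it is measurable because it is lower semi-continuous. Bounding either factor $\beta$ by $1$, we see that
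\[ \int_D|t|^{\frac12}\beta(tx)\beta(x)\,dx\le\|\beta\|_1\min(|t|,|t|^{-1})^{\frac12}. \]
Taking the product over the coordinates gives $M(a)\ll N(a)^{-m/2}$. By \eqref{delta}, \eqref{standard} and $m\ge d(n)$,
\[ \int_GM^2\,dg\ll\int_AN^{-1}\,da<\infty,\qquad I(M)\ll\int_AN^{-\frac12}(1+\log N)^b\,da<\infty.\qedhere \]
\end{proof}

\begin{lemma}\label{schur}
Let $M\ge0$ be any radial function with $I(M)<\infty$. If $c$ is a finite sum of functions $c_\xi$, or a diagonal coefficient of a tempered representation, then
\[ \int_GM(g)|c(g)|\,dg\le I(M)\,c(1). \]
\end{lemma}

\begin{proof}
Writing $x=pk$ and using the left $K$-invariance of $M$, we find $\int_GM(g)u(xg)\,dg=I(M)u(x)$. Now integrate the inequality
\[ 2|\xi(xg)\xi(x)|\le|\xi(x)|^2\frac{u(xg)}{u(x)}+|\xi(xg)|^2\frac{u(x)}{u(xg)} \]
against $M(g)\,dx\,dg$. The first term on the right contributes $I(M)\|\xi\|_2^2$. So does the second, by the substitution $(x,g)\mapsto(xg,g^{-1})$. This proves the claim for $c_\xi$, hence for finite sums, and Fatou's lemma extends it to their limits.
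\end{proof}

From now on $M$ is the function of Proposition \ref{decay}, and $\pi$ is tempered. By polarization, $\int_GM(g)|\ip{\pi(g)v,w}|\,dg\le2I(M)\|v\|\|w\|$ for all vectors $v,w$ of $\pi$. Therefore the weak integral
\[ T_\pi(\Phi,\Psi)=\int_G\ip{\omega(g)\Phi,\Psi}\pi(g)^{-1}\,dg \]
converges absolutely, and defines an operator of norm at most $2I(M)\nu(\Phi)\nu(\Psi)$. The sum \eqref{J} is the sum of its diagonal entries. Directly from the definition, for $g\in G$ and $g_1\in G_1$,
\begin{equation}\label{equiv}
\begin{gathered}
T_\pi(\Phi,\Psi)^*=T_\pi(\Psi,\Phi),\qquad T_\pi(\omega(g)\Phi,\Psi)=\pi(g)T_\pi(\Phi,\Psi),\\
T_\pi(\omega(g_1)\Phi,\omega(g_1)\Psi)=T_\pi(\Phi,\Psi).
\end{gathered}
\end{equation}

\subsection{Positivity and inversion}

\begin{proposition}\label{core}
Let $\Phi\in\omega^\infty$. The operator $T_\pi=T_\pi(\Phi,\Phi)$ is positive for every tempered $\pi$, and $\int_{\widehat G}\tr T_\pi\,d\mu(\pi)=\|\Phi\|^2$.
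\end{proposition}

\begin{proof}
Let $f(g)=\ip{\omega(g)\Phi,\Phi}$, and scale $\Phi$ so that $|f|\le M$. For $\xi\in C_c(G)$, the substitution $y=xg$ gives the identity of the introduction:
\begin{equation}\label{key}
\int_Gf\,\overline{c_\xi}\,dg=\iint\ip{\omega(y)\Phi,\omega(x)\Phi}\overline{\xi(y)}\xi(x)\,dx\,dy=\|\omega(\bar\xi)\Phi\|^2.
\end{equation}
Exhaust $G$ by increasing compact sets $C_l=C_l^{-1}=KC_lK$. By dominated convergence, $\eta_l=I(M\cdot1_{G\smallsetminus C_l})$ tends to zero.

\emph{First limit.} Write $c(g)=\ip{\pi(g)v,v}$ as a locally uniform limit of finite sums $c_j$ of functions $c_\xi$. We have uniform convergence on $C_l$, and we apply Lemma \ref{schur} to $M\cdot 1_{G\smallsetminus C_l}$. This gives
\[ \limsup_j\int_G|f|\,|c-c_j|\,dg\le2\eta_l\|v\|^2 \]
for every $l$. Hence $\ip{T_\pi v,v}=\int f\bar c=\lim_j\int f\bar c_j$, which is non-negative by \eqref{key}.

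\emph{Second limit.} The functions $f\cdot 1_{C_l}$ tend to $f$ in $L^2(G)$, and their Fourier transforms at $\pi$ are within $2\eta_l$ of $T_\pi$ in operator norm. So $(T_\pi)_\pi$ is the $L^2$-Fourier transform of $f$ provided by (P1). Parseval's identity turns \eqref{key} into
\begin{equation}\label{parseval}
\|\omega(\bar\xi)\Phi\|^2=\int_{\widehat G}\tr\left(T_\pi\,\pi(\bar\xi)^*\pi(\bar\xi)\right)d\mu(\pi)=\int_{\widehat G}\|\pi(\bar\xi)T_\pi^{1/2}\|_\HS^2\,d\mu(\pi).
\end{equation}
Take a sequence $\xi_j\ge0$ of integral one, with supports shrinking to the identity. The left side tends to $\|\Phi\|^2$. The operators $\pi(\xi_j)$ are contractions tending strongly to $1$, so the integrand
\[ \sum_\varphi\|\pi(\xi_j)T_\pi^{1/2}\varphi\|^2 \]
is at most $\tr T_\pi\in[0,\infty]$, and tends to it by Fatou's lemma for sums. The upper bound gives $\|\Phi\|^2\le\int\tr T_\pi\,d\mu$. Fatou's lemma for $\mu$ gives the opposite inequality.
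\end{proof}

\subsection{The direct integral}

We now deduce Theorem \ref{main}. By \eqref{equiv}, for each $\Psi\in\omega^\infty$ and each vector $v$ of $\pi$, the map
\begin{equation}\label{map}
\omega^\infty\ni\Phi\mapsto T_\pi(\Phi,\Psi)v
\end{equation}
is continuous and $G$-equivariant. Hence it takes values in smooth vectors, and restricts to a morphism $\omega^0\to\pi^0$.

\begin{proof}[Proof of (1)]
In view of \eqref{equiv} and Proposition \ref{core}, we only need to know that $T_\pi(\Phi,\Psi)$ is of trace class, with continuous trace. This is the usual argument for the existence of characters. If $F$ is non-Archimedean, an open compact subgroup of $G$ acts on $\Phi$ by a character. The image of $T_\pi(\Phi,\Psi)$ lies in the corresponding eigenspace of $\pi$, which has finite dimension.

If $F$ is Archimedean, let $\Delta=1-\sum X_i^2$, where $(X_i)$ is an orthonormal basis of the Lie algebra of $K$ for an invariant inner product. Each $K$-type $\tau$ has multiplicity $O(\dim\tau)$ in $\pi$, so the self-adjoint operator $R=\pi(\Delta)^{-l}$ is Hilbert--Schmidt for large $l$ \cite[\S 8.1]{Wallach}. The maps \eqref{map} commute with $\Delta$, so $T_\pi(\Phi,\Psi)=R\,T_\pi(\Delta^l\Phi,\Psi)$. Taking adjoints to treat $\Psi$ in the same way, we obtain
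\[ T_\pi(\Phi,\Psi)=R\,T_\pi(\Delta^l\Phi,\Delta^l\Psi)\,R. \]
Its trace norm is at most $2I(M)\|R\|_\HS^2\,\nu(\Delta^l\Phi)\nu(\Delta^l\Psi)$.
\end{proof}

\begin{proof}[Proof of (2)]
If $\Phi\in\omega^0$ is killed by every morphism $\omega^0\to\pi^0$, it is killed by the maps \eqref{map}, so $J_\pi(\Phi,\Phi)=0$. Thus $\alpha_\pi(\omega^0)$ is a quotient of $\Theta(\pi)\otimes\pi^0$. It is admissible and has an invariant inner product, so it is semisimple. By \S\ref{ss:howe} it is zero or $\theta(\pi)\otimes\pi^0$. It is dense in $\mathcal H_\pi$, because $J_\pi$ is continuous.
\end{proof}

\begin{proof}[Proof of (3)]
Choose a sequence $(\Phi_i)$ spanning $\omega^0$. The functions $\pi\mapsto J_\pi(\Phi,\Psi)$ are measurable, being traces of Fourier transforms. So the sections $\alpha_\pi\Phi_i$ make $(\mathcal H_\pi)_\pi$ a measurable field of representations, in which every section $\alpha_\pi\Phi$ is measurable. Polarizing Proposition \ref{core} gives \eqref{planch}. Hence $\Phi\mapsto(\alpha_\pi\Phi)_\pi$ extends to an equivariant isometry of $\omega$ into the direct integral.

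The orthogonal projection $Q$ onto its image commutes with $G$, so by (P2) it is given by a field of operators $Q_\pi$. For almost every $\pi$, the operator $Q_\pi$ fixes all the vectors $\alpha_\pi\Phi_i$, and these span a dense subspace of $\mathcal H_\pi$. Therefore $Q=1$.
\end{proof}

\section{Euler factorization}\label{sec:global}

\subsection{The global relative character}

For completeness, we recall how the global theorem of \cite[\S 4]{Sak} follows. Let $V$, $W$ now be defined over $E$, where $E$ is a number field $k$ or a quadratic extension of it. We keep the assumption $m\ge d(n)$, and leave out the case of a split quadratic space $V$ of dimension $2n+2$. Let $\pi=\bigotimes'_v\pi_v$ be a genuine cuspidal representation of $G_2$, tempered at every place. For $\Phi$ in the adelic oscillator representation, with theta series $\vartheta_\Phi$, and for $\varphi\in\pi$, put
\[ \theta(\Phi,\varphi)(g_1)=\int_{[G_2]/\CC^1}\vartheta_\Phi(g_1,g_2)\overline{\varphi(g_2)}\,dg_2. \]
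Here $[G_i]$ is the automorphic quotient, and $dg_2$ is Tamagawa measure, with a fixed factorization into local measures. Assume that the space $\theta^\Aut(\pi)$ spanned by these functions is cuspidal, possibly zero. The global relative character is
\[ J_\pi^\Aut(\Phi,\Psi)=\sum_{\varphi,\varphi_1}\ip{\theta(\Phi,\varphi),\varphi_1}\overline{\ip{\theta(\Psi,\varphi),\varphi_1}}, \]
where $\varphi$ and $\varphi_1$ run over orthonormal bases of $\pi$ and $\theta^\Aut(\pi)$.

\subsection{Comparison with the Rallis inner product formula}

Under these hypotheses, the Rallis inner product formula (\cite[Theorem 11.4]{GQT}, \cite[Lemma 10.1]{Yamana}, \cite{Li92}) states that, for factorizable vectors,
\begin{equation}\label{rallis}
\ip{\theta(\Phi,\varphi),\theta(\Psi,\varphi)}=q\prod_v^*\int_{G_{2,v}}\ip{\omega_v(g)\Phi_v,\Psi_v}\overline{\ip{\pi_v(g)\varphi_v,\varphi_v}}\,dg,
\end{equation}
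with an explicit positive rational constant $q$. For this way of writing the local zeta integrals, see \cite[p.~182]{Li92}. Outside a large finite set $S$ of places, the factor is $L_v(s_0+\frac12,\pi)/d_v(s_0)$, where $s_0=\frac{m-d(n)}2$, $L_v$ is the standard $L$-factor and $d_v$ is a product of abelian $L$-factors. The star means that the product over $v\notin S$ is taken by analytic continuation; a product with a vanishing factor is zero.

\begin{corollary}
With the constant $q$ of \eqref{rallis} and the Plancherel forms $J_{\pi_v}$ of Theorem \ref{main},
\[ J_\pi^\Aut=q\prod_v^*J_{\pi_v}. \]
In particular, $\theta^\Aut(\pi)$ vanishes exactly when the right side does.
\end{corollary}

\begin{proof}
Summing over $\varphi_1$ gives $J_\pi^\Aut(\Phi,\Psi)=\sum_\varphi\ip{\theta(\Phi,\varphi),\theta(\Psi,\varphi)}$, a form which vanishes exactly when the lift does. Choose $S$ so that all data are unramified outside $S$. Only vectors $\varphi$ that are spherical outside $S$ contribute, and we take for them a product of local orthonormal bases of $K_v$-finite vectors. The local integral in \eqref{rallis} is $\ip{T_{\pi_v}(\Phi_v,\Psi_v)\varphi_v,\varphi_v}$. For $v\in S$, its sum over $\varphi_v$ converges absolutely to $J_{\pi_v}(\Phi_v,\Psi_v)$. For $v\notin S$, the operator has image in the spherical line by \eqref{equiv}, so the unramified integral is already its trace.
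\end{proof}

\begin{remark}
The formula of \cite{GQT}, where $m>d(n)$, has $q=[E:k]$, and this value is used throughout \cite{Sak}. When $m=d(n)$ the Siegel--Weil identity carries an additional factor $2$ (see the introduction of \cite{GQT}), which has to be accounted for either in $q$ or in the measure on $[G_1]$. The argument above does not depend on this normalization.
\end{remark}

\end{document}
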